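# Maximum Independent Set with Twin-Width Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum Independent Set is solvable in polynomial time on graphs given with a contraction sequence of width 2, and it is NP-hard for width 4. We settle the remaining case. Given an $n$-vertex graph with a contraction sequence of width 3, a maximum-weight independent set can be found with $O(n^7)$ operations. The same bound holds for the weighted sum of all independent sets over any commutative semiring. The algorithm is a dynamic program along the sequence in which a part may hand its partial solution over to a neighboring part.

We extend the result to induced subgraphs of maximum degree at most a constant $\Delta$ that satisfy a fixed sentence of counting monadic second-order logic. This covers Maximum Induced Matching and Longest Induced Path. Under standard assumptions, the width cannot be raised to 4, bounded degree cannot be relaxed to bounded treewidth, and $\Delta$ cannot be removed from the exponent.

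## 1 Introduction

Finding a largest set of pairwise non-adjacent vertices is one of the first problems on which a graph parameter is tested. Its counting version asks for the sum, over all independent sets, of the product of their vertex weights. This sum is the partition function of the hard-core model, and it is also the weighted model count of the monotone 2CNF formula with one clause for each edge.

The *twin-width* of Bonnet, Kim, Thomassé, and Watrigant [7] is defined through *$d$-sequences*. Such a sequence merges the vertices into larger and larger parts so that each part is always inhomogeneous, or *red-adjacent*, to at most $d$ others. When a $d$-sequence is given, finding an independent set of size $k$ is fixed-parameter tractable in $k+d$ [6].

Without a bound on $k$, the exact value of $d$ matters. Maximum Independent Set is solvable in polynomial time given a 2-sequence [6]. It is NP-hard given a 4-sequence [1], and hardness of approximation on bounded twin-width is studied in [5]. For 3-sequences, Dominating Set, Feedback Vertex Set, and 3-Coloring are known to be NP-complete. We refer to the recent overview by Bonnet and Chang [3], in which the case of Maximum Independent Set is listed as open.

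Our starting point is the method of Ganian, Pokrývka, Schidler, Simonov, and Szeider [10] for weighted model counting, which builds on [6] and, further back, on the work of Guillemot and Marx [11]. They move along a contraction sequence and keep a *record*. The record assigns to each *profile* of a small red-connected set of parts the total weight of the partial solutions that realize it. Homogeneous pairs of parts need no memory, and each new entry is a sum of products of old entries. Small sets suffice because at most $k$ variables are set to true.

If the solution size is unbounded, the known approach is to store all red-connected sets. This is efficient for 2-sequences, whose red components are paths and cycles. It remains efficient when the spanning trees of the red components have boundedly many leaves, a setting developed by Bonnet, Chang, Duron, Geniet, and Kwon [4]. In a 3-sequence, however, a red component can be a binary tree, which has exponentially many connected subsets.

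**Contributions.** We show that, for 3-sequences, local profiles suffice without any bound on the solution size.

**Theorem 1.** *Given an $n$-vertex graph with a 3-sequence and with vertex weights in a commutative semiring, the total weight of its independent sets can be computed with $O(n^7)$ operations. In particular, Maximum Weight Independent Set and counting independent sets are solvable in polynomial time on graphs given with a 3-sequence.*

The same follows for vertex covers, and also for cliques, since complementing a graph preserves red adjacency. As in the algorithms cited above, the sequence is part of the input. Even without it, the problem is not NP-hard on graphs of twin-width at most 3 unless $\mathsf{NP}=\mathsf{coNP}$ (Corollary 9).

We keep one table for each part, indexed by labels on its at most three red edges. The tables thus form a tensor network on the red graph; see [13] for this standard formalism. The difficulty arises when two parts $X,Y$ with a common red neighbor $U$ are merged. The edges $UX$ and $UY$ become one, and storing both labels on it would square the number of labels.

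However, $U$ has at most one further red edge. If the solution meets both $U$ and $X\cup Y$, we move the entire table of $U$ into the table of $X\cup Y$, and let $U$ merely relay the label of its third edge. If the solution misses one of the two parts, an independent set has no interaction across the new edge, and one extra label records this case. Hence the number of labels grows by only one per contraction.

The method applies to a much wider family of problems.

**Theorem 2.** *Let $G$ be an $n$-vertex graph given with a 3-sequence and with vertex weights in a commutative semiring. Let $\Delta\ge0$ be an integer and $\varphi$ a CMSO sentence. The total weight of all sets $S$ such that $G[S]$ has maximum degree at most $\Delta$ and satisfies $\varphi$ can be computed with $f(\varphi,\Delta)\cdot n^{O(\Delta+1)}$ operations, for a computable function $f$.*

This gives polynomial-time algorithms for Maximum Induced Matching, Longest Induced Path, Longest Induced Cycle, and Maximum Induced $\Delta$-Regular Subgraph for fixed $\Delta$, and for their counting versions. Problems of this kind were previously treated for 2-sequences [3] and in the setting of [4]. We claim no novelty for listing the solution explicitly in parts where it is small, or for the use of logical types. The new ingredient is the transfer of tables between parts.

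Table 1 summarizes the results and their limits.

| Maximum-weight induced subgraph of | 3-sequence given | 4-sequence given |
|---|---|---|
| maximum degree 0 | **P** (Theorem 1) | NP-hard [1] |
| maximum degree at most a fixed $\Delta$, satisfying a fixed $\varphi$ | **P** (Theorem 2) | NP-hard already for $\Delta=0$ |
| maximum degree at most $\Delta$, with $\Delta$ as parameter | **W[1]-hard** (Proposition 12) | W[1]-hard |
| treewidth at most 1 | NP-hard (see [3]) | NP-hard |

*Table 1. Overview. The entries in bold are proved here.*

## 2 Preliminaries

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $G[S]$ for the subgraph induced by $S$.

**Weights.** Vertex weights $w(p)$ lie in a commutative semiring, and an addition or multiplication counts as one operation. The weight of a vertex set is $w(S)=\prod_{p\in S}w(p)$. The *total weight* of a family of sets is the sum of their weights.

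In the $(\max,+)$ semiring, the total weight is the value of an optimal member, which can be recovered by backtracking. Our algorithms have $n$ rounds, and each product in a round involves at most five values of the preceding round, so bit lengths remain polynomial in this semiring. For counting with integer weights, we compute modulo an integer larger than $2\prod_p(1+|w(p)|)$.

**Twin-width.** A *contraction sequence* of an $n$-vertex graph $G$ is a sequence of partitions of $V(G)$ into $n,n-1,\dots,1$ nonempty *parts*, each obtained from the previous one by merging two parts. The partition into $i$ parts defines a *trigraph* $G_i$ whose vertices are these parts. Two distinct parts are joined by a *black edge* if all pairs between them are edges of $G$. They are non-adjacent if no such pair is an edge, and they are joined by a *red edge* otherwise.

The sequence is a *$d$-sequence* if each part is incident with at most $d$ red edges in every $G_i$. The *twin-width* of $G$ is the least $d$ for which a $d$-sequence exists. Note that $G_n$ has no red edges.

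**Logic and Types.** Counting monadic second-order logic (CMSO) on graphs allows quantification over vertices and vertex sets, and can test the size of a set modulo a constant. A *boundaried graph* $(H,B)$ is a graph with an ordered set $B\subseteq V(H)$ of vertices named by constants. Our boundaries are subsets of $V(G)$ and inherit a fixed order of $V(G)$. The *$q$-type* of $(H,B)$ records which CMSO sentences with quantifier rank and moduli at most $q$ it satisfies. We use the standard composition theorem.

**Fact 3** ([8, 12]). *The number of $q$-types with boundary size $b$ is bounded by a computable function of $q$ and $b$, and types have computable finite representations. Suppose that $V(H_1)\cap V(H_2)=B_1\cap B_2$ and $B\subseteq B_1\cup B_2$. Then the $q$-type of $(H_1\cup H_2,B)$ can be computed from $B_1,B_2,B$ and the $q$-types of $(H_1,B_1)$ and $(H_2,B_2)$, in time bounded by a computable function of $q$ and $|B_1\cup B_2|$.*

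## 3 Records for 3-Sequences

Fix a graph $G$, a 3-sequence with trigraphs $G_n,\dots,G_1$, and an integer $\Delta\ge0$. This section describes the objects that both algorithms count. For Theorem 1, only $\Delta=0$ is needed.

When we discuss the step from $G_{i+1}$ to $G_i$, the merged parts are called $X$ and $Y$, and $Z=X\cup Y$. All other parts, and the edges between them, are the same in both trigraphs. The following is immediate from the definitions.

**Observation 4.** *Let $U\ne Z$ be a part of $G_i$. If $U$ is red-adjacent to $X$ or $Y$, then it is red-adjacent to $Z$. If $U$ is black-adjacent to $X$ or $Y$, then it is red- or black-adjacent to $Z$.*

**Ports.** A red neighbor $U$ of $Z$ is *doubled* if it is red-adjacent to both $X$ and $Y$. The *port* of a red neighbor $U$ of $Z$ is the following red edge of $G_{i+1}$, if it exists:

- if $U$ is not doubled, the red edge between $U$ and one of $X,Y$;
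- if $U$ is doubled, the red edge at $U$ other than $UX$ and $UY$.

Since red degrees are at most three, $U$ has *at most one port*. This is the property that fails for 4-sequences. The port of a doubled part is also an edge of $G_i$, and two doubled parts may share their port.

**States.** A *state* of a part $U$ is either the symbol $\star$ or a subset of $U$ of size at most $\Delta$. The part is *heavy* in the first case and *light* in the second. A *state function* $\sigma$ of $G_i$ assigns a state to every part. A *conflict* of $\sigma$ is a black edge of which one end is heavy and the other has a state different from $\emptyset$.

A state function $\sigma'$ of $G_{i+1}$ has a *contraction* $\sigma$ on $G_i$. If $X$ and $Y$ are light and $|\sigma'(X)\cup\sigma'(Y)|\le\Delta$, then $\sigma(Z)=\sigma'(X)\cup\sigma'(Y)$. Otherwise $\sigma(Z)=\star$. The other states are unchanged.

For $S\subseteq V(G)$, let $\sigma_i^S(U)$ be $S\cap U$ if $|S\cap U|\le\Delta$, and $\star$ otherwise. Then $\sigma_i^S$ is the contraction of $\sigma_{i+1}^S$. We call $S$ *tame* if none of $\sigma_n^S,\dots,\sigma_1^S$ has a conflict.

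**Lemma 5.** *If $G[S]$ has maximum degree at most $\Delta$, then $S$ is tame. For $\Delta=0$, the tame sets are exactly the independent sets.*

*Proof.* A conflict yields a vertex of $S$ that is adjacent to more than $\Delta$ vertices of $S$. If $\Delta=0$, every edge of $G[S]$ is a conflict of $\sigma_n^S$. ∎

**Labels and Profiles.** A *label* is a pair $m=(t,A)$, where the *age* $t$ is a non-negative integer and $A\subseteq V(G)$ has size at most $\Delta$. We write $m^+=(t+1,A)$.

Given a state function $\sigma$, a red edge is *active* if it has a heavy end. An active edge is *properly labeled* if one of the following holds:

- it has a light end $U$, and its label is $(0,\sigma(U))$;
- both its ends are heavy, and its label has positive age.

A *profile* of a part $U$ assigns a label to each red edge at $U$. If a labeling $\lambda$ is defined on all these edges, we write $\lambda|_U$ for the resulting profile.

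**Records.** The *record* of $G_i$ associates a set $\mathcal R_i(U,\pi)$ of *pieces* with every part $U$ and every profile $\pi$ of $U$. A piece is a formal object that belongs to exactly one of these sets. It has a set of *fresh* vertices and a list of *children*, which are pieces of $G_{i+1}$. It *owns* its fresh vertices and all vertices owned by its children. The owned vertices need not lie in $U$.

A *copy* of a piece $P$ has $P$ as its only child and has no fresh vertices. A *blank* piece has neither children nor fresh vertices. The algorithms will never list pieces, but only store sums of their weights.

In $G_n$, a part $\{p\}$ has only the empty profile. If $\Delta=0$, its set consists of one piece, with fresh vertex $p$ and no children. If $\Delta\ge1$, its set is empty.

Now let $i<n$, and let $\pi$ be a profile of a part $U\ne Z$ of $G_i$. In the following rules, $\pi'$ is a profile of $U$ in $G_{i+1}$ that agrees with $\pi$ on all edges avoiding $X$ and $Y$.

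- **R1.** If $U$ is not red-adjacent to $Z$, then $\mathcal R_i(U,\pi)$ consists of one copy of each piece in $\mathcal R_{i+1}(U,\pi)$.
- **R2.** Let $\pi(UZ)=(0,A)$. If $U$ is black-adjacent to a part among $X,Y$ that meets $A$, then $\mathcal R_i(U,\pi)$ is empty. Otherwise it consists of one copy of each piece in $\mathcal R_{i+1}(U,\pi')$. Here $\pi'(UX)=(0,A\cap X)$ if $UX$ is red, and $\pi'(UY)=(0,A\cap Y)$ if $UY$ is red.
- **R3.** Let $\pi(UZ)=m^+$, where $U$ is not doubled. Then $\mathcal R_i(U,\pi)$ consists of one copy of each piece in $\mathcal R_{i+1}(U,\pi')$. Here $\pi'$ gives the label $m$ to the port of $U$, if there is one.
- **R4.** Let $\pi(UZ)=m^+$, where $U$ is doubled. If $U$ has a port $e$ with $\pi(e)\ne m$, then $\mathcal R_i(U,\pi)$ is empty. Otherwise it consists of one blank piece.

It remains to define $\mathcal R_i(Z,\pi)$. For each red neighbor $U$ of $Z$, put $\sigma'(U)=A$ if $\pi(UZ)=(0,A)$, and $\sigma'(U)=\star$ if $\pi(UZ)$ has positive age. Let $D$ be the set of heavy doubled neighbors of $Z$. We choose the following data:

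1. states $\sigma'(X)$ and $\sigma'(Y)$;
2. a label $\lambda'(e)$ for each $e\in F$, where $F$ consists of the active edges of $G_{i+1}$ at $X$ or $Y$ and the ports of the parts in $D$;
3. a piece $P'_W\in\mathcal R_{i+1}(W,\lambda'|_W)$ for each $W\in K$, where $K$ consists of $D$ and the heavy parts among $X,Y$.

By Observation 4, both ends of every red edge at $X$ or $Y$ have been given a state, so $F$ is well defined. It contains every red edge at a part of $K$. We impose four *consistency conditions*.

- **C1.** The states $\sigma'(X)$ and $\sigma'(Y)$ contract to $\star$.
- **C2.** No black edge that joins $X$ to $Y$, or joins one of them to a red neighbor of $Z$, is a conflict.
- **C3.** Every active edge at $X$ or $Y$ is properly labeled.
- **C4.** For every heavy red neighbor $U$ of $Z$, we have $\pi(UZ)=\lambda'(e)^+$ if $U$ has a port $e$, and $\pi(UZ)=(1,\emptyset)$ otherwise.

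The set $\mathcal R_i(Z,\pi)$ contains one piece for each choice satisfying C1–C4. Its children are the pieces $P'_W$ for $W\in K$. Its fresh vertices are those in the states of the light parts among $X,Y$.

**Configurations.** A *configuration* $C$ of $G_i$ consists of

- a state function $\sigma$ without conflicts,
- a proper labeling $\lambda$ of the active edges, and
- a piece $P_U\in\mathcal R_i(U,\lambda|_U)$ for every heavy part $U$.

A configuration $C'=(\sigma',\lambda',(P'_W))$ of $G_{i+1}$ is *contractible* if the contraction of $\sigma'$ has no conflict. For such a configuration, let $D$ be the set of heavy doubled parts if $Z$ is heavy, and let $D=\emptyset$ if $Z$ is light. Define a map $\psi$ from the parts of $G_{i+1}$ to those of $G_i$ by

$$
\psi(W)=\begin{cases}Z&\text{if }W\in\{X,Y\}\cup D,\\ W&\text{otherwise.}\end{cases}
$$

**Lemma 6.** *There is a bijection $C'\mapsto C$ from the contractible configurations of $G_{i+1}$ to the configurations of $G_i$ with the following properties.*

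*(a) The state function $\sigma$ is the contraction of $\sigma'$.*

*(b) The labelings $\lambda$ and $\lambda'$ agree on edges avoiding $X,Y,Z$. If both ends of a red edge $UZ$ are heavy, then $\lambda(UZ)=\lambda'(e)^+$ if $U$ has a port $e$, and $\lambda(UZ)=(1,\emptyset)$ otherwise.*

*(c) For heavy $U$, the children of $P_U$ are the pieces of the heavy parts in $\psi^{-1}(U)$. Its fresh vertices are those in the states of the light parts in $\psi^{-1}(U)$.*

*Proof.* Given $C'$, properties (a) and (b) determine $\sigma$ and a proper labeling $\lambda$, because the label of an active edge with a light end is forced. We define the pieces and the inverse map separately for light and heavy $Z$. By Observation 4, a part $U\neq Z$ that is not red-adjacent to $Z$ has the same red edges in both trigraphs.

**The Light Case.** Let $\sigma(Z)=A$. Then $X$ and $Y$ have states $A\cap X$ and $A\cap Y$. Since $\sigma'$ has no conflict, no heavy part is black-adjacent to a part among $X,Y$ that meets $A$. Hence, by R1 and R2, each $P'_U$ has a copy in $\mathcal R_i(U,\lambda|_U)$. We take this copy as $P_U$.

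Conversely, let $C$ be a configuration with $\sigma(Z)=A$. There is only one candidate for its preimage. The parts $X,Y$ must have states $A\cap X$ and $A\cap Y$, which forces the labels of the active edges at them. All other states and labels are kept, and each piece is replaced by its child. By R1 and R2, these children have the required profiles.

It remains to exclude conflicts of $\sigma'$. A conflict avoiding $X,Y$ would be a conflict of $\sigma$. Any other conflict joins a heavy part $U$ to a part among $X,Y$ that meets $A$. By Observation 4, $UZ$ is then black or red. The first is impossible because $\sigma$ has no conflict, and the second is excluded by R2.

**The Heavy Case.** Let $\sigma(Z)=\star$. Take from $C'$ the states of $X,Y$, the labels on $F$, and the pieces on $K$. These data satisfy C1–C4 for the profile $\lambda|_Z$, and we let $P_Z$ be the piece they define.

Let $U\in D$. If $U$ has a port $e$, then $\lambda(UZ)=\lambda'(e)^+=\lambda(e)^+$. So, with or without a port, R4 provides a blank piece, which we take as $P_U$. For every other heavy part $U$, rule R1 or R3 provides a copy of $P'_U$ with the profile $\lambda|_U$, which we take as $P_U$.

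Conversely, let $C$ be a configuration with $\sigma(Z)=\star$. The piece $P_Z$ specifies the states of $X,Y$, the labels on $F$, and the pieces on $K$. We keep the other states and the labels of the edges avoiding $Z$. For every heavy part outside $D\cup\{Z\}$, we replace its piece by its child. We check that this gives a configuration $C'$.

- *Labels.* The only edges that have received a label twice are the ports of parts $U\in D$. For such a port $e$, condition C4 gives $\lambda(UZ)=\lambda'(e)^+$, and R4 gives $\lambda(UZ)=\lambda(e)^+$. So the two labels agree. The labeling is proper at $X,Y$ by C3, and it is proper elsewhere because $\lambda$ is.
- *Pieces.* The pieces on $K$ have the required profiles by the definition of $P_Z$. The others have them by R1, or by R3 together with C4.
- *Conflicts.* A conflict avoiding $X,Y$ would be a conflict of $\sigma$. By C2, it remains to consider a black edge from $X$ or $Y$ to another part $U$ that is not red-adjacent to $Z$. By Observation 4, $UZ$ is black. Since $Z$ is heavy, $\sigma(U)=\emptyset$, so the edge is not a conflict.

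By C1, the contraction of $\sigma'$ is $\sigma$, so $C'$ is contractible. By C4, the forward construction applied to $C'$ restores the labels at $Z$, and hence restores $C$. In the other order, the backward construction recovers exactly the data that the forward construction stored in $P_Z$ or copied. The two constructions are therefore mutually inverse. ∎

In a configuration $C$, a heavy part owns the vertices owned by its piece, and a light part owns its state. Let $O(U)$ be the set owned by $U$, and let $S(C)=\bigcup_U O(U)$.

**Lemma 7.** *The map $C\mapsto S(C)$ is a bijection from the configurations of $G_i$ to the sets $S$ for which $\sigma_n^S,\dots,\sigma_i^S$ have no conflicts. In each configuration $C$ of $G_i$, the state function is $\sigma_i^{S(C)}$, the sets $O(U)$ are pairwise disjoint, and all ages are at most $n-i$.*

*Proof.* For $i=n$, this follows from the initial record. Let $i<n$, and let $C'$ correspond to $C$ under Lemma 6. By (a) and (c),

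$$
O(U)=\bigcup_{W\in\psi^{-1}(U)}O'(W)\qquad\text{for every part }U\text{ of }G_i. \tag{1}
$$

Thus $S(C)=S(C')$, and disjointness is preserved. By induction, the contraction of the state function of any configuration $C'$ is $\sigma_i^{S(C')}$. Hence $C'$ is contractible exactly when this function has no conflict. Finally, the bound on the ages follows from (b). ∎

The children of a piece that occurs in a configuration also occur in a configuration. We may therefore discard all profiles containing an age of at least $n$, together with all pieces built from them, without affecting any configuration. From now on there are at most $(n+1)^{\Delta+1}$ labels.

Define the *weight* of a piece as the weight of its set of fresh vertices times the weights of its children. By induction and disjointness, a piece that occurs in a configuration has the weight of the set it owns. In $G_1$ there is one part and no edge, so every piece forms a configuration by itself. Lemma 7 gives the following.

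**Corollary 8.** *Mapping each piece to the set it owns is a weight-preserving bijection from $\mathcal R_1(V(G),\emptyset)$ to the tame sets of size greater than $\Delta$.*

## 4 Polynomial-Time Algorithm for Independent Sets

**Theorem 1 (restated).** *Given an $n$-vertex graph with a 3-sequence and with vertex weights in a commutative semiring, the total weight of its independent sets can be computed with $O(n^7)$ operations.*

*Proof.* Take $\Delta=0$, and identify each label with its age in $\{0,\dots,n-1\}$. Let $r_i(U,\pi)$ be the sum of the weights of the pieces in $\mathcal R_i(U,\pi)$. By Lemma 5 and Corollary 8, the answer is $1+r_1(V(G),\emptyset)$, where the first term accounts for the empty set.

We start with $r_n(\{p\},\emptyset)=w(p)$. For $U\ne Z$, rules R1–R4 express $r_i(U,\pi)$ as $0$, as $1$, or as one value of $r_{i+1}$. For example, if $U$ is doubled, the edge $UZ$ has label $t$, and the port has label $c$, then

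$$
r_i(U;t,c)=\begin{cases}r_{i+1}(U;0,0,c)&\text{if }t=0,\\ 1&\text{if }t=c+1,\\ 0&\text{otherwise.}\end{cases}
$$

Since $\Delta=0$, the pieces of $Z$ have no fresh vertices. By distributivity,

$$
r_i(Z,\pi)=\sum_{\substack{\sigma'(X),\,\sigma'(Y),\,\lambda'\\ \text{satisfying C1–C4}}}\ \prod_{W\in K}r_{i+1}(W,\lambda'|_W). \tag{2}
$$

**Running time.** Each part has at most $n^3$ profiles, so the parts other than $Z$ take $O(n^4)$ operations per contraction.

To evaluate (2), fix the states of $X$, $Y$, and the red neighbors of $Z$. There are constantly many choices. The edges at $X$ or $Y$ with a light end now have a fixed label. The labels of the at most three ports of heavy neighbors are determined by $\pi$ through C4. We call the remaining edges of $F$ *inner*. Each of them joins two parts of $K$ and has an end in $\{X,Y\}$. It suffices to tabulate, for all labels of the ports, the sum over the labels of the inner edges.

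If $D=\emptyset$ or only one of $X,Y$ is heavy, there are at most three inner edges. Direct summation then takes $O(n^6)$ operations.

Otherwise write $D=\{U_1,\dots,U_s\}$ with $1\le s\le3$. We multiply the tables in the order $X,U_1,Y,U_2,U_3$, omitting those that do not exist. We sum out the label of an inner edge as soon as both its ends have been included.

- The tables of $X$ and $U_1$ share an inner edge. Their product involves at most five labels, and at most four remain.
- The table of $Y$ shares the edge $YU_1$ with this product. The next product involves at most six labels, and at most five remain.
- Each further $U_j$ introduces at most one new label, and two labels are then summed out.

No intermediate table involves more than six labels. So one contraction takes $O(n^6)$ operations, and there are $n-1$ contractions. ∎

**Corollary 9.** *Unless $\mathsf{NP}=\mathsf{coNP}$, Maximum Independent Set is not NP-hard under polynomial-time many-one reductions on graphs of twin-width at most 3, even if no sequence is supplied.*

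*Proof.* Suppose that an NP-complete language reduces to instances $(G,k)$ in which $G$ has twin-width at most 3. A 3-sequence of $G$ can be verified in polynomial time. By Theorem 1, it lets us check that $G$ has no independent set of size $k$. Hence the language lies in $\mathsf{coNP}$. ∎

## 5 Induced Subgraphs of Bounded Degree

For $\Delta>0$, there can be edges between sets owned by different parts. We show that the vertex sets in the labels form small separators that account for these edges.

An active edge with label $(t,A)$ *carries* the vertices of $A$. For a profile $\pi$, let $\partial\pi$ be the union of the vertex sets in its labels, so that $|\partial\pi|\le3\Delta$. In a configuration, the *bag* $\beta(U)$ of a part consists of $O(U)$ and all vertices carried by active edges at $U$. A *$p$-walk* is a walk, possibly of length zero, along active edges that carry the vertex $p$.

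**Lemma 10.** *Let $C$ be a configuration of $G_i$ and let $S=S(C)$.*

*(i) If $p\in\beta(U)$, then $p\in S$ and there is a $p$-walk from $U$ to the owner of $p$.*

*(ii) If $i<n$ and $C'$ corresponds to $C$, then $\beta'(W)\subseteq\beta(\psi(W))$ for every part $W$ of $G_{i+1}$.*

*(iii) Every edge of $G[S]$ with an end owned by a heavy part is contained in a bag.*

*Proof.* For $i=n$ there are no active edges, so (i) is clear. Statement (iii) holds because $G[S]$ is edgeless if $\Delta=0$, and no part is heavy if $\Delta\ge1$. Let $i<n$, and assume that the lemma holds for $C'$.

*Claim. If an edge $W_1W_2$ carries $p$ in $C'$, then $C$ has a $p$-walk from $\psi(W_1)$ to $\psi(W_2)$.*

If the edge avoids $X$ and $Y$, it keeps its label. If moreover one of its ends $W$ lies in $D$, the edge is the port of $W$, so $WZ$ also carries $p$. This gives the walk. If both ends lie in $\{X,Y\}\cup D$, the walk has length zero. Up to symmetry, it remains to consider an edge $XW$ with $W\notin\{Y\}\cup D$. We show that $ZW$ carries $p$.

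- If $W$ is light, then $X$ and $Z$ are heavy, and both edges carry $\sigma(W)$.
- If $W$ is heavy and $Z$ is light, then $p\in\sigma'(X)\subseteq\sigma(Z)$, and $ZW$ carries $\sigma(Z)$.
- If $W$ and $Z$ are heavy, then $W$ is not doubled. So $XW$ is its port, and Lemma 6(b) applies.

This proves the claim. By (1), the map $\psi$ sends the owner of a vertex in $C'$ to its owner in $C$. With (i) for $C'$, we obtain:

$$
\text{if }p\in\beta'(W),\text{ then }p\in S\text{ and }C\text{ has a }p\text{-walk from }\psi(W)\text{ to the owner of }p. \tag{3}
$$

In (3), either $\psi(W)$ owns $p$ or an edge at $\psi(W)$ carries $p$. This proves (ii).

For (i), it suffices to show that every edge $e$ carrying $p$ in $C$ has an end with a $p$-walk to a part that owns $p$. If $e$ has a light end, that end owns $p$. So assume that both ends are heavy.

If $e$ avoids $Z$, it also carries $p$ in $C'$. Apply (3) to one of its ends $W$. Either $\psi(W)=W$, or $W\in D$ and the edge $WZ$ carries $p$. Both cases give the required walk from $W$. If $e=ZW$, then the port of $W$ carries $p$ in $C'$. This port has an end in $\{X,Y\}\cup D$, so (3) gives the required walk from $Z$.

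For (iii), let $pp'$ be an edge of $G[S]$ such that $p$ has a heavy owner in $C$. If $p$ or $p'$ has a heavy owner in $C'$, the statement follows from induction and (ii). Otherwise $p$ lies in the state of $X$ or $Y$, the part $Z$ is heavy, and $p'$ lies in the state of a light part $W$ of $C'$. If $W\in\{X,Y\}$, then $Z$ owns both vertices. If not, $Z$ and $W$ are adjacent in $G_i$. The edge $ZW$ is red, as it would otherwise be a conflict, and it carries $p'$. In both cases $p,p'\in\beta(Z)$. ∎

We now associate a boundaried graph $(H(P),\partial\pi)$ with every piece $P\in\mathcal R_i(U,\pi)$. Let $P_1,\dots,P_s$ be its children, where $s\le5$, and let $\pi_1,\dots,\pi_s$ be their profiles. Let $B(P)$ consist of the fresh vertices of $P$ and the vertices in $\partial\pi,\partial\pi_1,\dots,\partial\pi_s$. Then $|B(P)|\le20\Delta+1$. Define

$$
H(P)=G[B(P)]\cup H(P_1)\cup\dots\cup H(P_s), \tag{4}
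$$

where the non-boundary vertices of the graphs $H(P_j)$ are first renamed to be new and pairwise distinct.

**Lemma 11.** *If $P\in\mathcal R_i(U,\pi)$ occurs in a configuration $C$, then there is an isomorphism from $H(P)$ to $G[\beta(U)]$ that fixes $\partial\pi$ pointwise.*

*Proof.* For $i=n$, both graphs have one vertex. Let $i<n$, let $C'$ correspond to $C$, and let $W_j$ be the part whose piece in $C'$ is $P_j$. By Lemma 6(c) and Lemma 10(ii),

$$
\beta(U)=B(P)\cup\beta'(W_1)\cup\dots\cup\beta'(W_s).
$$

Consider a vertex $p\in\beta'(W_j)\setminus\partial\pi_j$. It is owned by $W_j$, and no edge at $W_j$ carries it. By Lemma 10(i), it lies in no other bag of $C'$. By Lemma 10(iii), all its neighbors in $S(C)$ therefore lie in $\beta'(W_j)$.

In particular, $p$ is neither carried by an edge of $C'$ nor contained in the state of a light part of $C'$. By Lemma 6, every vertex of $B(P)$ has one of these two properties. So $p\notin B(P)$.

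It follows that $G[\beta(U)]$ is the union of $G[B(P)]$ and the graphs $G[\beta'(W_j)]$, and that $G[\beta'(W_j)]$ meets the other graphs of this union only in $\partial\pi_j$. By induction, this union is isomorphic to (4) by a map that fixes $B(P)$. ∎

*Proof of Theorem 2.* Replace $\varphi$ by its conjunction with the sentence stating that the maximum degree is at most $\Delta$. Let $q$ bound the quantifier rank and the moduli of the new sentence. For a $q$-type $\tau$, let $r_i(U,\pi,\tau)$ be the sum of the weights of those pieces $P\in\mathcal R_i(U,\pi)$ for which $(H(P),\partial\pi)$ has type $\tau$.

We compute these values for $i=n,\dots,1$. By (4) and Fact 3, the type of a piece can be computed from its profile, its fresh vertices, and the profiles and types of its children. We enumerate the choices made in the definition of the record, except that we choose a type for each child instead of the child itself. For each choice we compute the resulting type $\tau$. We then add to $r_i(U,\pi,\tau)$ the weight of the set of fresh vertices multiplied by the corresponding values of $r_{i+1}$. By distributivity, every piece contributes its weight exactly once.

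By Corollary 8 and Lemma 11, the value $r_1(V(G),\emptyset,\tau)$ is the total weight of the tame sets $S$ with $|S|>\Delta$ for which $G[S]$ has type $\tau$. By Lemma 5, every set that induces a model of $\varphi$ is tame. We sum over the types that satisfy $\varphi$, and we add the sets of size at most $\Delta$ by testing each of them directly.

**Running time.** Let $L=(n+1)^{\Delta+1}$. A part has at most $L^3$ profiles. For $Z$, we additionally choose two states and the labels of at most six edges at $X$ or $Y$. The labels of the remaining edges of $F$ are determined by C4. Hence one contraction involves $O(nL^3+L^{11})$ choices of profiles, states, and labels. For each of them, the work on types is bounded by a computable function of $\varphi$ and $\Delta$. ∎

## 6 Tightness

We consider three ways in which one might try to strengthen Theorems 1 and 2.

1. *Allowing 4-sequences.* Bergé, Bonnet, and Déprés [1] construct a 4-sequence for every graph obtained from an $n$-vertex graph by subdividing each edge at least $2\log_2 n$ times. Subdividing an edge twice raises the independence number by exactly one [14]. So the problem is NP-hard already for $\Delta=0$.
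2. *Bounding the treewidth of the solution instead of its degree.* Finding a largest induced forest is equivalent to Feedback Vertex Set, which is NP-complete even when a 3-sequence is given; see [3].
3. *Removing $\Delta$ from the exponent.* By the next proposition, this is impossible unless $\mathsf{FPT}=\mathsf{W}[1]$.

The reduction uses parallel paths with one extra vertex attached to each of certain columns. This layout is known from constructions of sparse graphs with twin-width 3 and large treewidth [2].

**Proposition 12.** *Finding a maximum-weight induced subgraph of maximum degree at most $\Delta$ is $\mathsf{W}[1]$-hard parameterized by $\Delta$, and NP-hard when $\Delta$ is part of the input. This holds even if a 3-sequence is given and the weights are polynomially bounded positive integers.*

*Proof.* We reduce from Independent Set parameterized by the solution size $k\ge1$, which is $\mathsf{W}[1]$-hard [9]. Let the input graph have vertex set $[N]$ and edges $e_1,\dots,e_m$. Put $\Delta=k+1$ and $M=N+1$. In this proof, weights are added. We create the following vertices.

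- For $u\in[N]$, a set $A_{u,0}$ consisting of one vertex of weight 1.
- For $u\in[N]$ and $j\in[m]$, a set $A_{u,j}$. It consists of two vertices of weight $M$ if $u\in e_j$, and of one vertex of weight $2M$ otherwise.
- For $u\in[N]$ and $j\in[m]$, a vertex $b_{u,j}$ of weight $2M$. It is adjacent to all of $A_{u,j-1}\cup A_{u,j}$ and to $\Delta$ new leaves.
- For $j\in[m]$, a vertex $c_j$ adjacent to all of $\bigcup_u A_{u,j}$.

Call the leaves and the vertices $c_j$ *forced*. Give each of them weight $4MNm+N+1$, which exceeds the weight of all unforced vertices together. The target value is the weight of all forced vertices plus $2MNm+k$.

Let $J$ be an independent set of size $k$. Select the forced vertices, all sets $A_{u,j}$ with $u\in J$, and all vertices $b_{u,j}$ with $u\notin J$. This reaches the target. Each $c_j$ has at most $k+1$ selected neighbors, each selected $b_{u,j}$ has exactly $\Delta$, and every other selected vertex has at most one.

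Conversely, let $S$ be a feasible set that reaches the target. It contains all forced vertices. Thus $b_{u,j}\in S$ implies that $S$ misses $A_{u,j-1}\cup A_{u,j}$. So each set $\{b_{u,j}\}\cup A_{u,j}$ contributes $0$, $M$, or $2M$. As $M>N$, each of these sets contributes $2M$, and at least $k$ indices $u$ satisfy $A_{u,0}\subseteq S$.

For such an index, induction on $j$ gives $b_{u,j}\notin S$ and $A_{u,j}\subseteq S$ for all $j\in[m]$. Choose $k$ of these indices. If two of them were the ends of an edge $e_j$, then $c_j$ would have at least $k+2$ neighbors in $S$. Hence they form an independent set.

It remains to give a 3-sequence. First contract each set $A_{u,j}$ into one part, and the leaves of each $b_{u,j}$ into one part. These contractions merge twins and create no red edges. Next merge each $b_{u,j}$ with its leaves. For every $u$, we obtain a red path with $2m+1$ parts.

Merge these paths two at a time, position by position, starting at the end that contains $A_{u,0}$. The most recently merged part has at most three red neighbors, namely its predecessor and its two successors. Every other part has at most two, and all edges at the vertices $c_j$ remain black. We are left with one red path to which the vertices $c_j$ are attached by black edges. Merge each $c_j$ with its neighbor, and contract the remaining path from one end. ∎

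## 7 Concluding Remarks

Together with the known hardness result, Theorem 1 determines the complexity of Maximum Independent Set on graphs given with a $d$-sequence for every fixed $d$: it is solvable in polynomial time for $d\le3$ and NP-hard for $d\ge4$. The proof rests on two facts. A doubled part has at most one other red edge, and parts that contain many solution vertices all share a single state. For a problem such as 3-Coloring, a transferred table would also have to remember the set of colors used in its part, and the number of labels would be multiplied at every transfer.

Our algorithms need the contraction sequence. We do not know whether Maximum Independent Set can be solved in polynomial time on graphs of twin-width at most 3 without it, although Corollary 9 rules out NP-hardness unless $\mathsf{NP}=\mathsf{coNP}$. We have also made little attempt to optimize the exponent in Theorem 1.
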